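\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\cE}{{\cal E}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cM}{{\cal M}}
\newcommand{\qh}{\hat q}
\newcommand{\eps}{\epsilon}

\title{\bf A Sharp Energy--Spin Bound for Strings in $AdS_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study arbitrary classical closed strings in $AdS_3\times S^3\times\cM$ with a fraction $0\le q\le1$ of NS-NS flux. Without using any ansatz, we prove the sharp lower bound on their rest energy at every value of the spin. For $q<1$ it is saturated only by the rigid string with two spikes. At large spin the least value of $E-S$ is
$\frac{\sqrt\lambda}{\pi}\big[\sqrt{1-q^2}\,(\ln\frac{8\pi S}{\sqrt\lambda}-1)+q\arcsin q\big]$,
with an error that vanishes uniformly in $q$. This connects the logarithm of the R-R background with a constant in the NS-NS background. The method also proves that the folded string has the least energy among all classical closed strings at rest in $AdS_5\times S^5$ with given $S$ and $J$.
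\end{abstract}

\section{Introduction}

Classical spinning strings give access to the dimensions of unprotected operators at strong coupling. The basic example is the folded string of Gubser, Klebanov and Polyakov (GKP) \cite{GKP}, see also \cite{VE}. At large spin it has
\begin{equation}
E-S\simeq\frac{\sqrt\lambda}{\pi}\ln\frac{S}{\sqrt\lambda}\ ,\qquad \sqrt\lambda=\frac{R^2}{\alpha'}\ .
\end{equation}
Frolov and Tseytlin added an angular momentum $J$ on the sphere \cite{FT}, and Kruczenski found strings with more spikes \cite{Kr}. The folded string is identified with the leading Regge trajectory, and is regarded as the string of least energy for its spin \cite{TT,Ts}. In flat space the corresponding inequality follows from the mode expansion. In $AdS$ it is supported by comparisons between explicit solutions, but we know of no proof that covers all motions of the string.

In $AdS_3$ the string can also couple to a NS-NS 2-form. For pure NS-NS flux, Loewy and Oz \cite{LO} found rigid strings with $n$ radial oscillations for which the logarithm is replaced by a constant, $E-S\simeq\frac38n\sqrt\lambda$. The exact spectrum of that background is known \cite{MO}, and its leading trajectory was identified in \cite{FGJ}. For a fraction $q$ of NS-NS flux, rigid strings were first studied at small $q$ \cite{DS,BS}. The coefficient of $\ln S$ gets multiplied by $\sqrt{1-q^2}$, see \cite{BBPP} and references therein. Recently the closed folded string with $J\neq0$ was constructed and expanded at small spin \cite{ACNZ}. All of these classical results concern particular families of solutions.

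In this paper we will determine the lowest possible energy of {\it all} classical closed strings of a given spin, for every $0\le q\le1$. We say that a string is {\it at rest} if the four $SO(2,2)$ charges other than $E$ and $S$ vanish. This is the classical counterpart of a quasi-primary state, and it removes the orbital angular momentum of the center of mass. From now on charges are measured in units of $\sqrt\lambda$. For $\omega>1$ and $0\le C\le(\omega-q)/(\omega^2-1)$ define
\begin{equation}\label{F}
F(\omega,C)=\int\frac{ds}{s(1+s)}\,\sqrt{1-(\omega^2-1)s}\ \sqrt{s(1+s)-(C+qs)^2}\ ,
\end{equation}
where the integral runs over those $s>0$ for which both roots are real. Our main result is that every closed string at rest, whatever its shape and its motion on $S^3\times\cM$, obeys
\begin{equation}\label{main}
E\ \ge\ \cE_q(|S|)\ ,\qquad
\cE_q(S)=\inf_{\omega,\,C}\Big[\,\omega S+C+\frac1\pi F(\omega,C)\Big]\ .
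\end{equation}
The bound is sharp for all $q$ and $S$. For $q<1$ and $S\ne0$, equality holds precisely for the rigid string with two spikes. At large spin
\begin{equation}\label{large}
\cE_q(S)-S=\frac{\sqrt{1-q^2}}{\pi}\Big[\ln(8\pi S)-1+O\Big(\frac{\ln S}{S}\Big)\Big]+\frac q\pi\arcsin q\ ,
\end{equation}
uniformly in $q$. Thus any amount of R-R flux forces $E-S$ to grow at least logarithmically for every string at rest. Without R-R flux the best constant is $\frac12$.

In section 2 we show that $\cE_q$ is the energy of the string with two spikes. In section 3 we prove (\ref{main}) and find when it is saturated. Section 4 treats the NS-NS point and derives (\ref{large}). In section 5 we take $q=0$, include momentum on the sphere, and extend the bound to $AdS_5\times S^5$. We end with a discussion.

\section{Rigid spinning strings in $AdS_3$}

The background is
\begin{equation}
ds^2=R^2\Big(-(1+r^2)dt^2+\frac{dr^2}{1+r^2}+r^2d\phi^2\Big)\ ,\qquad B_{t\phi}=qR^2r^2\ ,
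\end{equation}
with $t$ non-compact. We write $s=r^2$ and $\qh=\sqrt{1-q^2}$, and take scalar products in the metric of unit radius. In conformal gauge the $AdS_3$ part $X(\tau,\sigma)$ of the embedding has the Lagrangian
\begin{equation}
L=\frac1{4\pi}(\dot X^2-X'^2)+\frac{q}{2\pi}\,s\,(\dot t\phi'-t'\dot\phi)\ ,
\end{equation}
and the energy and spin are
\begin{equation}\label{ES}
E=\oint\frac{d\sigma}{2\pi}\big[(1+s)\dot t-qs\phi'\big]\ ,\qquad
S=\oint\frac{d\sigma}{2\pi}\big[s\dot\phi-qst'\big]\ .
\end{equation}
The internal space contributes non-negatively to $T_{\pm\pm}$, so the Virasoro constraints give $(\dot X\pm X')^2\le0$. By a closed string we mean a smooth solution on the cylinder that propagates forward in time, that is,
\begin{equation}\label{causal}
V_\pm=\dot X\pm X'\quad\mbox{are non-zero, future directed, and timelike or null.}
\end{equation}
The reflection $(\phi,\sigma)\to(-\phi,-\sigma)$ preserves $L$ and $E$ and reverses $S$. We therefore take $S\ge0$.

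We first recall the local form of the rigid solutions \cite{LO,DS,BS,BBPP}. They sit at a point of the internal space and have
\begin{equation}
t=\tau+\tilde t(\sigma)\ ,\qquad\phi=\omega\tau+\tilde\phi(\sigma)\ ,\qquad s=s(\sigma)\ .
\end{equation}
Define
\begin{equation}\label{defs}
\eps=\omega^2-1\ ,\quad f=\sqrt{1-\eps s}\ ,\quad Y=C+qs\ ,\quad p=s(1+s)-Y^2\ .
\end{equation}
The $t$ and $\phi$ equations and the constraints are solved by
\begin{equation}\label{rigid}
\tilde t'=\frac{\omega Y}{1+s}\ ,\qquad\tilde\phi'=\frac Ys\ ,\qquad s'^2=4f^2p\ ,
\end{equation}
and the radial equation follows by differentiation. The function $\sqrt{s(1+s)}-qs$ is increasing. Hence, for $0\le C<C_{max}=(\omega-q)/\eps$, the variable $s$ oscillates between the values $s_0<s_1$ given by
\begin{equation}\label{turn}
C=\sqrt{s_0(1+s_0)}-qs_0\ ,\qquad\eps=\frac1{s_1}\ .
\end{equation}
These are the limits of integration in (\ref{F}). Between them
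\begin{equation}\label{slope}
0\le\frac{\omega Y}{1+s}\le\omega\sqrt{\frac{s}{1+s}}\le1\ .
\end{equation}
The second inequality is saturated only at $s_0$ and the third only at $s_1$, so $\tilde t'<1$.

The co-rotating angle $\psi=\phi-\omega t$ obeys $\psi'=Yf^2/s(1+s)$. For $C>0$ it advances in one oscillation by
\begin{equation}\label{Theta}
\Theta=\int_{s_0}^{s_1}\frac{Yf\,ds}{s(1+s)\sqrt p}=-F_C\ ,
\end{equation}
where subscripts $C,\omega,s$ denote derivatives. If $\Theta=\pi$, the curve $\tau=-\tilde t(\sigma)$, on which $t=0$, closes after two oscillations. Its period on the world-sheet is spacelike because $\tilde t'<1$, so a world-sheet boost and rescaling turn it into $\sigma\simeq\sigma+2\pi$. We call this solution the {\it two-spike string}. For $q=0$ we use this name for the GKP string, which has $C=0$ and passes through the origin. The two-spike string is invariant under $\phi\to\phi+\pi$. This rotation reverses the four charges other than $E$ and $S$, so the string is at rest.

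We compute its charges on the curve $t=0$. The $\sigma$ components of the energy and spin currents are $-\omega C/2\pi$ and $-C/2\pi$. They add $-\omega C\tilde t'$ and $-C\tilde t'$ to the brackets in (\ref{ES}), and we get
\begin{align}
S&=\oint\frac{d\sigma}{2\pi}\,\frac{\omega p}{1+s}=-\frac1\pi F_\omega\ ,\label{Srig}\\
E-\omega S&=\oint\frac{d\sigma}{2\pi}\Big[C\psi'+\frac{f^2p}{s(1+s)}\Big]=C+\frac1\pi F\ .\label{Erig}
\end{align}
So the energy of the two-spike string is a stationary value of the bracket in (\ref{main}).

To see that it is the minimum we show that $F$ is strictly convex. Let $0<C<C_{max}$ and write $F$ as half of a contour integral around the cut $[s_0,s_1]$. We can then differentiate under the integral and integrate by parts freely. We need
\begin{gather}
f_{\omega\omega}=-\frac{s(1+s)}{f^3}\ ,\qquad(\sqrt p)_{CC}=-\frac{s(1+s)}{p^{3/2}}\ ,\nonumber\\
\Big(\frac1f\Big)_s=\frac{\eps}{2f^3}\ ,\qquad\Big(\frac{p_s}{\sqrt p}\Big)_s=-\frac{D}{2p^{3/2}}\ ,
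\end{gather}
where $D=\qh^2+(2C-q)^2>0$ is the discriminant of $p$. With the positive measure $d\mu=ds/f\sqrt p$ on $[s_0,s_1]$, and $N=\int p_s\,d\mu$, the result is
\begin{equation}\label{hess}
F_{\omega\omega}=\frac N\eps\ ,\qquad F_{CC}=\frac{\eps N}{D}\ ,\qquad F_{\omega C}=\int\frac{\omega Y}{1+s}\,d\mu\ .
\end{equation}
On the cut $p_s=\sqrt{D+4\qh^2p}\ge\sqrt D$. Together with (\ref{slope}) this gives $N>0$ and
\begin{equation}\label{convex}
F_{\omega\omega}F_{CC}=\frac{N^2}{D}\ge\Big(\int d\mu\Big)^2>F_{\omega C}^2\ .
\end{equation}
The formula for $F_{\omega\omega}$ also holds at $q=C=0$.

In particular $\Theta$ decreases strictly with $C$. It tends to zero as $C\to C_{max}$. As $C\to0$ we have $s_0\simeq C^2$, and the term $C$ in $Y$ contributes $\int_{C^2}^\infty C\,ds/s\sqrt{s-C^2}=\pi$ to (\ref{Theta}). Thus
\begin{equation}\label{Theta0}
\lim_{C\to0}\Theta=\pi+q\int_0^{s_1}\frac{f\,ds}{(1+s)\sqrt p}\ .
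\end{equation}
For $q>0$ there is therefore exactly one $C$ with $\Theta=\pi$, while for $q=0$ we have $\Theta<\pi$ for all $C>0$. In both cases there is one two-spike string for each $\omega>1$, and its $C$ is the unique minimizer in
\begin{equation}\label{I}
I(\omega)=\min_C\Big[C+\frac1\pi F(\omega,C)\Big]\ .
\end{equation}
Equations (\ref{Srig}) and (\ref{convex}) give $I_\omega=-S$ and $I_{\omega\omega}>0$. We conclude that the two-spike string has $E=\cE_q(S)$, and that its $(\omega,C)$ is the only minimizing pair in (\ref{main}).

Finally, $0\le I\le C_{max}\to0$ as $\omega\to\infty$. For $q<1$ we will find in (\ref{Iasym}) that $I\to\infty$ as $\omega\to1$. By convexity, every spin $S>0$ then occurs exactly once.

\section{The bound for arbitrary closed strings}

Consider any closed string at rest at a fixed $\tau$. We will use only the charges and the condition (\ref{causal}). The first step is to cut the string into two symmetric-ended halves, in the spirit of Steiner's argument for the isoperimetric problem. The second is an inequality of Bogomolny type for each half. It is related to the description of stationary strings as geodesics in a space of Killing orbits \cite{FSZH}.

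The vectors $K=\partial_t+\partial_\phi$ and $\bar K=\partial_t-\partial_\phi$ have norm $-1$. They belong to the left and right $SL(2,R)$ respectively. From (\ref{ES}), on the closed string or on any arc whose ends have the same $t$,
\begin{equation}\label{LR}
E-S=-\int\frac{d\sigma}{2\pi}\,K\cdot(\dot X+qX')\ ,\qquad
E+S=-\int\frac{d\sigma}{2\pi}\,\bar K\cdot(\dot X-qX')\ .
\end{equation}
The other four charges are obtained by replacing $K$ and $\bar K$ with the other left and right Killing vectors. Since $\dot X\pm qX'$ are convex combinations of $V_+$ and $V_-$, both densities in (\ref{LR}) are strictly positive. As $\cE_q(0)=0$, this settles $S=0$, and we assume $S>0$.

The orbits of $K$ form a hyperbolic plane with polar coordinates $(r,\phi-t)$. The right $SL(2,R)$ acts on this plane by isometries. For a point $n$ of the plane let $g_n$ be the right boost that moves $n$ to the origin. It depends continuously on $n$. Acting with $g_n$ on the string leaves the density of $E-S$ unchanged. Because the string is at rest, it multiplies $E+S$ by the hyperbolic cosine of the boost parameter. So the spin increases, unless $n$ is the origin.

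For each $\sigma$ let $\sigma^*>\sigma$ be the point such that the arc $[\sigma,\sigma^*]$ carries half of the first integral in (\ref{LR}). It is continuous in $\sigma$, and $\sigma^{**}=\sigma+2\pi$. Let $n$ be the midpoint of the projections of $X(\sigma)$ and $X(\sigma^*)$ to the hyperbolic plane, and set
\begin{equation}
\Delta(\sigma)=t\big(g_nX(\sigma^*)\big)-t\big(g_nX(\sigma)\big)\ .
\end{equation}
This function is continuous and $\Delta(\sigma^*)=-\Delta(\sigma)$, so it has a zero. We cut the string there and apply $g_n$. The two cut points now have the same $t$ and opposite projections. Hence they are related by $\phi\to\phi+\pi$. Let $E_i,S_i$, $i=1,2$, be {\it twice} the integrals (\ref{ES}) over the two boosted arcs. Then
\begin{equation}\label{halves}
E_i-S_i=E-S\ ,\qquad S_1+S_2\ge2S\ .
\end{equation}

Choose an arc with $S_i\ge S$. Let $s_0$ and $s_1$ be the least and the greatest value of $s$ on it. We have $s_1>0$ because $S_i>0$. We now {\it define} $\omega$ and $C$ by (\ref{turn}). Then $f$ and $\sqrt p$ are real along the whole arc, and (\ref{slope}) holds there. At a point with $s>0$ consider the vector and the one-form
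\begin{equation}\label{W}
\xi=\partial_t+\omega\partial_\phi\ ,\qquad W=a\,Y\,d\psi+b\,\frac{f\sqrt p}{2s(1+s)}\,ds\ ,\qquad a,b=\pm1\ .
\end{equation}
They satisfy
\begin{equation}
\xi^2=-f^2\ ,\qquad\xi\cdot W=0\ ,\qquad W^2=\frac{f^2(Y^2+p)}{s(1+s)}=f^2\ .
\end{equation}
The vectors $\xi\pm W$ thus have zero norm. Their time components $1\pm a\omega Y/(1+s)$ are non-negative by (\ref{slope}). It follows from (\ref{causal}) that
\begin{equation}\label{null}
-(\xi+W)\cdot V_+\ge0\ ,\qquad-(\xi-W)\cdot V_-\ge0\ .
\end{equation}
The sum of these is $-\xi\cdot\dot X\ge W\cdot X'$. Taking $a$ and $b$ to be the signs of $\psi'$ and $s'$, we obtain
\begin{equation}\label{point}
-\xi\cdot\dot X-qs\psi'\ \ge\ C|\psi'|+\frac{f\sqrt p}{2s(1+s)}\,|s'|\ .
\end{equation}
The left hand side is $2\pi$ times the density of $E-\omega S$. At points with $s=0$ it equals $\dot t>0$.

We integrate (\ref{point}) over the arc. The function $s$ has equal values at the two ends, so it takes every value in $(s_0,s_1)$ at least twice. If $s_0>0$, the angle $\psi$ changes by an odd multiple of $\pi$. If $s_0=0$, then $C=0$. In either case
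\begin{equation}\label{arc}
E_i-\omega S_i\ge C+\frac1\pi F(\omega,C)\ .
\end{equation}
Combining this with (\ref{halves}), and using $\omega>1$ and $S_i\ge S$, we find
\begin{equation}\label{chain}
E-S\ \ge\ (\omega-1)S_i+C+\frac F\pi\ \ge\ (\omega-1)S+C+\frac F\pi\ \ge\ \cE_q(S)-S\ .
\end{equation}
This proves (\ref{main}).

Suppose now that $E=\cE_q(S)$. By (\ref{chain}) neither arc has $S_i>S$. So $S_1=S_2=S$, and the boost $g_n$ was trivial. Both arcs give a minimizing pair $(\omega,C)$, which must be that of the two-spike string of spin $S$. Moreover (\ref{point}) is saturated everywhere. For $q>0$ this requires $\psi'\ge0$, so we may take $a=1$. For $q=0$ the sign $a$ drops out since $Y=0$. The vectors $\xi\pm W$ do not vanish, so equality in (\ref{null}) means
\begin{equation}
V_\pm=\alpha_\pm(\xi\pm W)\ ,\qquad\alpha_\pm>0\ .
\end{equation}
In particular $V_\pm$ are null, and there is no internal motion. With $\gamma=\frac12(\alpha_++\alpha_-)$, and using $\oint t'd\sigma=0$ in the spin, we get
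\begin{equation}
s'=\pm2\gamma f\sqrt p\ ,\qquad\psi'=\frac{\gamma Yf^2}{s(1+s)}\ ,\qquad S=\oint\frac{d\sigma}{2\pi}\,\frac{\gamma\omega p}{1+s}\ .
\end{equation}
These are the equations of section 2 in the parameter $\int\gamma\,d\sigma$. The string crosses $(s_0,s_1)$ four times and cannot turn inside this interval. The four crossings already supply the whole angle $2\pi$ and the whole spin $S$. Hence the string cannot stay at $s_0>0$ for an interval of $\sigma$, which would add angle, or at $s_1$, which would add spin. For $q=0$ it goes straight through the origin, where $|r'|\to\dot t>0$. Its Cauchy data are therefore those of the two-spike string on a spacelike curve, after a conformal reparametrization with derivatives $\alpha_\pm$. By uniqueness for the wave equation, the two solutions coincide up to a rotation.

\section{The NS-NS point and the large spin limit}

At $q=1$ the polynomial $p=(1-2C)s-C^2$ is linear. The residues at $s=0,-1,\infty$ give
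\begin{equation}
C+\frac1\pi F=\omega(1-C)-\sqrt{(\omega^2-1)(1-2C)}\ .
\end{equation}
The minimum is at $C=1/2\omega^2$ and equals $I=1/2\omega$. Therefore
\begin{equation}\label{NS}
\cE_1(S)=\begin{cases}\sqrt{2S}\ ,&S\le\frac12\ ,\\[2pt] S+\frac12\ ,&S\ge\frac12\ .\end{cases}
\end{equation}
The two-spike strings have $S=1/2\omega^2<\frac12$. For $S\ge\frac12$ there is no minimizing pair, so the inequality (\ref{main}) is strict.

It is nevertheless sharp. Take the two-spike string of spin $S$ for some $q<1$, in conformal coordinates such that $t=0$ at $\tau=0$. The constraints do not involve $q$, so its $X$ and $\dot X$ are valid initial data for $q=1$. The new string is at rest by symmetry. Since $t'=0$ and $\phi'\ge0$, (\ref{ES}) shows that it has spin $S$ and energy at most $\cE_q(S)$. Finally $\limsup_{q\to1}\cE_q(S)\le\cE_1(S)$, because $F$ is continuous in $q$ at fixed $(\omega,C)$.

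The curve (\ref{NS}) agrees with the WZW spectrum at large level $k=\sqrt\lambda$. There the leading trajectory leaves the discrete representations at spin $k/2$ and joins the continuum of long strings \cite{MO,FGJ}. The closed strings of \cite{LO} have $n\ge3$, so their constant $3n/8$ is above the optimal value $\frac12$.

We turn to large spin for $q<1$. Let $\eta=(\omega-1)/\qh$ be small. All error terms below are uniform in $q$. We first evaluate $F$ and $\Theta$ at $C=q/2$, and then show that this is close to the minimizer. In the variable $y=\qh(1+2s)$,
\begin{equation}
4p=y^2-1\ ,\qquad f^2=\frac{y_1-y}{y_1-\qh}\ ,\qquad y_1=\frac1\eta+\frac{\qh\,\omega}{\omega+1}\ ,
\end{equation}
and
\begin{align}
F&=\qh\int_1^{y_1}\frac{f\,dy}{\sqrt{y^2-1}}-\qh q^2\int_1^{y_1}\frac{f\,dy}{(y^2-\qh^2)\sqrt{y^2-1}}\ ,\label{Fy}\\
\Theta&=2q\int_1^{y_1}\frac{yf\,dy}{(y^2-\qh^2)\sqrt{y^2-1}}\ .\label{Ty}
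\end{align}
For $q=0$ only the first integral in (\ref{Fy}) is needed. Setting $f=0$ for $y>y_1$, we have
\begin{equation}\label{fest}
0\le1-f\le\min\Big(1,\frac{y-\qh}{y_1-\qh}\Big)\ .
\end{equation}
In the first integral we split $1/\sqrt{y^2-1}$ into $1/y$ and the remainder. The two parts give $\ln(4/\eta)-2+O(\eta\ln\eta)$ and $\ln2+O(\eta)$. In the other two integrals we replace $f$ by $1$ and extend them to infinity. They become elementary, and (\ref{fest}) bounds the errors. The result is
\begin{equation}\label{FT0}
F=\qh\Big[\ln\frac8\eta-2+O(\eta\ln\eta)\Big]-q\arccos q\ ,\qquad0<\pi-\Theta=O(\eta\ln\eta)\ .
\end{equation}

For $q=0$ the value $C=q/2$ is the minimizer. For $q>0$ the minimizer $C_*$ lies below $q/2$, since $\Theta<\pi$. In the range $0<C\le q/2$ we have $N\ge2\sqrt{p(s_1)}\ge\sqrt{y_1^2-1}$. Also $\eps\ge2\qh\eta$, so $\eps N\ge\qh$ for small $\eta$. Then (\ref{hess}) gives
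\begin{equation}
\pi-\Theta\big|_{C=q/2}=\int_{C_*}^{q/2}F_{CC}\,dC\ \ge\ \frac12\arctan\frac{q-2C_*}{\qh}\ .
\end{equation}
Hence $q-2C_*=O(\qh\eta\ln\eta)$. By convexity, using $q/2$ in place of $C_*$ in (\ref{I}) costs only $O(\qh\eta^2\ln^2\eta)$. We arrive at
\begin{equation}\label{Iasym}
I=\frac{\qh}{\pi}\Big[\ln\frac8\eta-2+O(\eta\ln\eta)\Big]+\frac q\pi\arcsin q\ .
\end{equation}

It remains to minimize the convex function $\qh\eta S+I$ of $\eta$. For large $S$ its value at $\eta_0=1/\pi S$ is below its values at $\eta_0/2$ and $2\eta_0$, so the minimum lies between these two points. There the error in the bracket of (\ref{Iasym}) is $O(\ln S/S)$, and we obtain (\ref{large}). By (\ref{NS}), the formula also holds at $q=1$.

At $q=0$, (\ref{large}) reproduces the known constant term of the GKP string \cite{BFTT}. Short strings provide another check. For large $\omega$ and $C=O(\omega^{-2})$,
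\begin{equation}
C+\frac F\pi=\frac{1-qC}{2\sqrt\eps}+\frac{\qh^2-2}{16\omega^3}+\frac{\omega C^2}{2}+\dots\ ,
\end{equation}
so that $I=1/2\omega+3\qh^2/16\omega^3+\dots$ and $\cE_q=\sqrt{2S}\,(1+\frac38\qh^2S+\dots)$. This agrees with \cite{ACNZ} at $J=0$.

\section{Adding momentum on the sphere}

The bound (\ref{main}) allows any internal motion, but it does not improve when the string carries internal charge. In this section we obtain the sharp dependence on an angular momentum $J\ge0$ when $q=0$. The target space can be $AdS_d\times S^m\times\cM$ for any $d\ge3$, with equal radii of the first two factors and no $B$-field. We single out an $SO(2,2)$ containing $E$ and $S$, and put no condition on the charges outside it other than $J$.

The metric of $AdS_d$ is $w\,ds^2_{AdS_3}+ds^2_{H^{d-3}}$, where $w=\cosh^2\chi\ge1$ and $\chi$ is the distance from $AdS_3$. Let $X$ be the $AdS_3$ coordinates of the string, and $Z$ its coordinates on the sphere. The $SO(2,2)$ charges are as before, with $\dot X$ replaced by $w\dot X$. Accordingly we now put
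\begin{equation}
V_\pm=w\dot X\pm X'=\frac{w+1}2(\dot X\pm X')+\frac{w-1}2(\dot X\mp X')\ .
\end{equation}
These vectors again satisfy (\ref{causal}). So the proof of (\ref{main}) applies as it stands, which settles $J=0$.

Write $|V|=\sqrt{|V^2|}$. The constraints give $\sqrt w\,|\dot X\pm X'|\ge|\dot Z\pm Z'|$. By the reversed triangle inequality for future directed vectors,
\begin{equation}
|V_+|+|V_-|\ge w\big(|\dot X+X'|+|\dot X-X'|\big)\ge2|\dot Z|\ .
\end{equation}
The Killing vector of $J$ has length at most one, so
\begin{equation}
J\le\cJ\equiv\oint\frac{d\sigma}{4\pi}\big(|V_+|+|V_-|\big)\ .
\end{equation}
Since $-K\cdot V_\pm\ge|V_\pm|$, we have $E-S\ge J$. At $S=0$ this is saturated by a point-like string, so let $S>0$.

Fix $0<\nu<1$. The density of $E-S-\nu\cJ$ is strictly positive and invariant under $g_n$. We cut the string as in section 3, now bisecting this quantity, and choose an arc with $S_i\ge S$. Let $[s_0,s_1]$ be its range of $s$, and suppose first that $s_0<s_1$. We need $\omega>1$ and $C\ge0$ such that
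\begin{equation}
v(s)=(f^2-\nu^2)\,s(1+s)-f^2C^2
\end{equation}
vanishes at $s_0$ and $s_1$ and is positive between them. If $s_0=0$ we take $C=0$ and $\eps=(1-\nu^2)/s_1$. Otherwise the condition is $U(s_0)=U(s_1)=\nu^2$, where
\begin{equation}
U(s)=(1-\eps s)\Big(1-\frac{C^2}{s(1+s)}\Big)\ .
\end{equation}
Let $C^2$ grow from $0$ to $(1-\nu^2)s_0(1+s_0)$, and fix $\eps$ by $U(s_0)=\nu^2$. Then $\eps$ decreases to zero, and $U(s_1)-\nu^2$ goes from negative to positive. So there is a solution with $\eps,C>0$, and it has $f^2>\nu^2$ on $[s_0,s_1]$. As $v(0)<0$, the third root $s_-$ of $v$ is negative, and
\begin{equation}\label{vfac}
v=\eps\,(s-s_-)(s-s_0)(s_1-s)\ .
\end{equation}

In place of (\ref{W}) we take
\begin{equation}
W=a\,C\,d\psi+b\,\frac{\sqrt v}{2s(1+s)}\,ds\ ,\qquad W^2=f^2-\nu^2\ .
\end{equation}
The vectors $\xi\pm W$ have norm $-\nu^2$, and are future directed because their product with $\xi$ is negative. Hence $-(\xi\pm W)\cdot V_\pm\ge\nu|V_\pm|$. Integrating as before gives
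\begin{equation}\label{arcJ}
E_i-\omega S_i-\nu\cJ_i\ge C+\frac1\pi F^\nu(\omega,C)\ ,\qquad F^\nu=\int_{s_0}^{s_1}\frac{\sqrt v\,ds}{s(1+s)}\ .
\end{equation}

We claim that the right hand side does not increase when $C$ is lowered to zero at fixed $\omega$ and $\nu$. Lowering $C$ moves the roots $s_0,s_1$ apart, and for $C>0$ it preserves (\ref{vfac}) and $f^2>\nu^2$. In terms of a contour around the cut,
\begin{equation}
F^\nu_{CC}=-\frac12\oint\frac{h(s)\,ds}{[(s-s_0)(s_1-s)]^{3/2}}\ ,\qquad h=\frac{f^2(f^2-\nu^2)}{[\eps(s-s_-)]^{3/2}}\ .
\end{equation}
On $[s_0,s_1]$ the function $h$ is a product of three positive, decreasing, convex functions, so it is convex. A linear function in place of $h$ gives zero, as is seen by moving the contour to infinity. We may thus subtract from $h$ its chord and shrink the contour onto the cut. This shows that $F^\nu_{CC}\ge0$. As in (\ref{Theta0}), $F^\nu_C\to-\pi$ when $C\to0$. So $F^\nu_C\ge-\pi$, which proves the claim.

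Repeating the steps in (\ref{chain}) we obtain, for every $0<\nu<1$,
\begin{equation}\label{boundJ}
E\ \ge\ \nu J+\inf_{\omega>1}\Big[\omega S+\frac1\pi F^\nu(\omega,0)\Big]\ .
\end{equation}
If the arc has $s_0=s_1$, we use the parameters of the interval $[s_0,s_0+\delta]$. Then (\ref{arcJ}) holds without the term $F^\nu$, which is $O(\delta)$, and (\ref{boundJ}) follows as $\delta\to0$.

The folded string of \cite{FT} has $t=\tau$, $\phi=\omega\tau$, an angle $\nu\tau$ on a great circle, and $s'^2=4v$ with $C=0$. Its charges are
\begin{equation}\label{fold}
S=\frac\omega\pi\int_0^{s_1}\frac{s\,ds}{\sqrt v}=-\frac{F^\nu_\omega}{\pi}\ ,\qquad
J=\frac\nu\pi\int_0^{s_1}\frac{ds}{\sqrt v}\ ,\qquad
E=\omega S+\nu J+\frac{F^\nu}{\pi}\ ,
\end{equation}
with $v=\eps\,s(1+s)(s_1-s)$ and $\eps s_1=1-\nu^2$. In terms of the function (\ref{F}) at $q=0$,
\begin{equation}
F^\nu(\omega,0)=\sqrt{1-\nu^2}\,F(\tilde\omega,0)\ ,\qquad\tilde\omega=\sqrt{\frac{\omega^2-\nu^2}{1-\nu^2}}\ .
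\end{equation}
Here $F$ is decreasing and strictly convex in $\tilde\omega$, and $\tilde\omega$ is increasing and concave in $\omega$. So $F^\nu(\omega,0)$ is strictly convex, and every folded string saturates (\ref{boundJ}) for its own $\nu$.

It remains to check that these strings realize all $S,J>0$. At fixed $\nu$ their spin is $\omega/\sqrt{\omega^2-\nu^2}$ times that of the GKP string with frequency $\tilde\omega$, so it takes each positive value once. At fixed $S$, the charge $J$ is then continuous in $\nu$ and vanishes at $\nu=0$. By the first integral in (\ref{fold}), $s_1$ stays bounded, because $\omega/\sqrt\eps>1$. If $J$ stayed bounded along a sequence $\nu\to1$, the second integral would keep $\eps$ away from zero. Then $s_1\to0$ and $S\to0$, a contradiction. So $J$ takes all positive values.

We have shown that among all closed strings at rest with given $S$ and $J$, the folded string has the least energy. This applies in particular to $AdS_5\times S^5$, and to $AdS_3\times S^3\times\cM$ with pure R-R flux.

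\section{Discussion}

We have found the lower edge of the classical closed string spectrum in $AdS_3$ for all values of the spin and of the flux. The contrast between logarithmic and constant $E-S$, seen in \cite{LO} on particular solutions, is a property of the full classical phase space. Equation (\ref{large}) also shows how one behavior turns into the other. Near $q=1$ the logarithm competes with the constant only when $\ln S\sim1/\sqrt{1-q^2}$, so the limits $q\to1$ and $S\to\infty$ do not commute.

The proof does not use integrability. Its main ingredients are the causality condition (\ref{causal}), the inequality $q\le1$, and the choice of $\omega$ and $C$ from the largest and smallest radius of half of the string. In the dual theory $E-S$ is the twist, and (\ref{main}) gives the least twist of a single-string quasi-primary in the classical approximation.

There are two limitations. For $q>0$ we have not found the sharp dependence on $J$; the string of \cite{ACNZ} is the natural candidate for the minimizer. We have also neglected world-sheet loops and the back-reaction of the string. The recently proposed mixed-flux quantum spectral curve \cite{QSC} may allow both terms in (\ref{large}) to be followed to finite $\lambda$.

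\end{document}
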